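\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hsa}{\mathcal{A}^{\mathrm{hs};\varpi}}
\newcommand{\hsai}{\mathcal{A}^{\mathrm{hs};\infty}}
\newcommand{\hsaz}{\mathcal{A}^{\mathrm{hs};0}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sch}{\mathsf{s}_N}
\newcommand{\dP}{d_{\mathrm{P}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}

\title{A short construction of the pinned half-space Airy line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

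\begin{document}

\begin{abstract}
The half-space Airy line ensembles $\hsa$ describe critical half-space models in the Kardar--Parisi--Zhang class. Dimitrov, Serio and Yang proved that they converge, as the boundary parameter $\varpi$ tends to infinity, to the pinned ensemble $\hsai$.

We give a short proof of this theorem that uses neither correlation kernels nor Gibbs resampling. A sweep of Bender--Knuth involutions turns the Pfaffian Schur process with any boundary parameter into the one with parameter zero, and the distance moved by the curves is controlled by their gaps at the origin. Convergence then follows from the Cauchy criterion, with a rate of order $1/\varpi$ that is uniform on the whole half-line. We also recover the Pfaffian structure, the Gibbs properties, the large-time limit and the law at the origin of $\hsai$.
\end{abstract}

\maketitle
\tablecontents

\section{Introduction and main results}\label{Section1}

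A random growth model in a half-space changes its behavior when the attraction of the boundary passes a critical value. For symmetrized last passage percolation this transition was found by Baik and Rains \cite{BR01a,BR01b}. Its multi-point version was studied in \cite{BBCS} through the Pfaffian Schur processes of Borodin and Rains \cite{BR05}. Dimitrov and Yang \cite{DY} proved that in the critical window these processes converge to a family of line ensembles $\hsa$, indexed by $\varpi\in\mathbb{R}$.

For a boundary weaker than critical, Barraquand, Corwin and Das \cite{BCD} predicted a limit whose curves meet in pairs at the origin. This {\em pinned half-space Airy line ensemble} was constructed by Dimitrov, Serio and Yang \cite{DSY} as the limit of $\hsa$ when $\varpi\to\infty$. Their proof occupies \cite[Sections 2--5]{DSY}. It finds the asymptotics of the correlation kernel in two regimes, shows that the limiting point processes have infinitely many atoms, and obtains tightness from Gibbs resampling estimates that are uniform in $\varpi$. The later papers \cite{DDY,HY} take the existence of the pinned ensemble from there.

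Our {\bf aim is to give a short proof of this convergence theorem}, by comparing different boundary parameters directly in the discrete model.

\subsection{The critical half-space Airy line ensembles}\label{Section1.1}

A {\em line ensemble} on $[0,\infty)$ is a random element $X=\{X_i\}_{i\ge1}$ of $\mathcal{X}=C(\mathbb{N}\times[0,\infty))$, which carries the topology of locally uniform convergence. It is {\em ordered} if $X_1\ge X_2\ge\cdots$ almost surely.

For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ put
\[
|\lambda|=\sum_{i\ge1}\lambda_i,\qquad \alt(\lambda)=\sum_{r\ge1}(\lambda_{2r-1}-\lambda_{2r}),
\]
and write $\mu\preceq\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. We fix $q\in(0,1)$ throughout, and let $\sch(\lambda)=s_\lambda(q,\dots,q)$ be the Schur polynomial in $N$ variables equal to $q$. It vanishes unless $\lambda_{N+1}=0$, in which case Weyl's dimension formula gives
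\begin{equation}\label{Eq.Weyl}
\sch(\lambda)=q^{|\lambda|}\prod_{1\le i<j\le N}\frac{\ell_i-\ell_j}{j-i},\qquad \ell_i=\lambda_i-i.
\end{equation}
We also need Pieri's rule, in the form
\begin{equation}\label{Eq.Pieri}
\sum_{\nu:\,\mu\preceq\nu}x^{|\nu|-|\mu|}\,\sch(\nu)=(1-qx)^{-N}\sch(\mu),\qquad x\in[0,1].
\end{equation}
See \cite[Sections I.3 and I.5]{Mac} for both identities. Our convention is $0^0=1$.

\begin{definition}\label{Def.PSP}
Fix $N\in\mathbb{N}$ and $c\in[0,1]$. The {\em Pfaffian Schur process} $\mathbb{P}_{N,c}$ is the law of a sequence of partitions $\lambda^0\preceq\lambda^1\preceq\cdots$ such that, for each $M\ge0$, the probability of a chain $\lambda^0\preceq\cdots\preceq\lambda^M$ is proportional to
\begin{equation}\label{Eq.Weight}
c^{\alt(\lambda^0)}\,q^{|\lambda^M|-|\lambda^0|}\,\sch(\lambda^M).
\end{equation}
By \eqref{Eq.Weyl} and \eqref{Eq.Pieri}, these weights are summable and define consistent laws. Extend $j\mapsto\lambda^j_i$ to $[0,\infty)$ by linear interpolation. With $\sigma=q^{1/3}(1+q)^{1/3}/(1-q)$ and $f=\frac12q^{1/3}(1+q)^{-2/3}$, define the ordered line ensemble $X^{N,c}$ by
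\begin{equation}\label{Eq.Scaling}
X^{N,c}_i(t)=\frac{1}{\sigma N^{1/3}}\left(\lambda_i^{u}-\frac{q(2N+u)}{1-q}\right)+t^2,\qquad u=f^{-1}N^{2/3}t.
\end{equation}
\end{definition}

The ensembles $\hsa$ were constructed as the following limits; see \cite[Theorem 1.4, its proof, and Remark 1.7]{DY}.

\begin{proposition}\label{Prop.DY}
Fix $\varpi\ge0$ and put $c_N(\varpi)=1-\varpi\sigma^{-1}N^{-1/3}$. Then $X^{N,c_N(\varpi)}\Rightarrow\hsa$ in $\mathcal{X}$ as $N\to\infty$.
\end{proposition}

\begin{remark}
Proposition \ref{Prop.DY} is the only fact about $\hsa$ used in our proof of the convergence theorem. It concerns one value of $\varpi$ at a time and asserts no uniformity in $\varpi$. The argument in \cite{DSY} starts from the same construction, but uses the kernel and the Gibbs property that it produces.
\end{remark}

\subsection{Main results}\label{Section1.2}

We begin with the convergence theorem, which is \cite[Theorem 1.13]{DSY}.

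\begin{theorem}\label{Thm.Main}
There is an ordered line ensemble $\hsai$ such that $\hsa\Rightarrow\hsai$ in $C(\mathbb{N}\times[0,\infty))$ as $\varpi\to\infty$.
\end{theorem}

The proof gives the following at almost no extra cost.

\begin{theorem}\label{Thm.Rate}
Let $\hsai$ be the limit in Theorem \ref{Thm.Main}.
\begin{enumerate}
\item[(a)] For each $\varpi\ge0$ one can couple $\hsa$ and $\hsai$ so that, almost surely, for all $i\ge1$ and $t\ge0$,
\begin{equation}\label{Eq.LimitInterlace}
\hsa_i(t)\ge\hsai_i(t)\ge\hsa_{i+1}(t),\qquad \hsai_{2i-1}(0)=\hsai_{2i}(0)=\hsa_{2i}(0).
\end{equation}
If $\varpi>0$, the same coupling satisfies, for all $k\ge1$,
\begin{equation}\label{Eq.Rate}
\E\left[\sup_{t\ge0}\sum_{i=1}^{2k}\left|\hsa_i(t)-\hsai_i(t)\right|\right]\le\frac{2k}{\varpi}.
\end{equation}
\item[(b)] If $c_N\in[0,1)$ and $N^{1/3}(1-c_N)\to\infty$, then $X^{N,c_N}\Rightarrow\hsai$.
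\end{enumerate}
\end{theorem}

\begin{remark}
For a constant sequence $c_N$, part (b) is a theorem of Das, Dimitrov and Yang \cite[Theorem 1.5(a)]{DDY}, proved there by kernel asymptotics and a tightness argument.
\end{remark}

The paper \cite{DSY} also describes the limit, in its Theorems 1.16, 1.20, 1.23 and 1.26. To show that the shorter construction loses none of this information, we prove these results too. The notation for (a) and (b) is set up in Section \ref{Section4}.

\begin{theorem}\label{Thm.Properties}
The ensemble $\hsai$ has the following properties.
\begin{enumerate}
\item[(a)] For finite $\mathsf{S}\subset(0,\infty)$, the points $(s,\hsai_i(s))$ with $s\in\mathsf{S}$ and $i\ge1$ form a Pfaffian point process with the kernel $K^\infty$ in \eqref{Eq.KInf}.
\item[(b)] The curves $2^{-1/2}(\hsai_i(t)-t^2)$ do not intersect on $(0,\infty)$. They have the Brownian Gibbs property on $(0,\infty)$ and the pinned half-space Brownian Gibbs property on $[0,\infty)$.
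\item[(c)] As $T\to\infty$, the curves $t\mapsto\hsai_i(\max(T+t,0))$ converge weakly in $C(\mathbb{N}\times\mathbb{R})$ to the Airy line ensemble.
\item[(d)] The sequence $(\hsai_i(0))_{i\ge1}$ has the law of $-2^{2/3}(\Lambda_0,\Lambda_0,\Lambda_1,\Lambda_1,\dots)$, where $\Lambda_0<\Lambda_1<\cdots$ is the spectrum of the stochastic Airy operator of \cite{RRV} with $\beta=4$.
\end{enumerate}
\end{theorem}

\subsection{Ideas behind the proofs and paper outline}\label{Section1.3}

The boundary factor $c^{\alt(\lambda^0)}$ in \eqref{Eq.Weight} is the weight of one extra interlacing step, with parameter $c$, placed before time zero. In Section \ref{Section2.1} we exchange this step with each of the later ones in turn. What remains is a sample of $\mathbb{P}_{N,0}$. The key point is that the total displacement of the top $2k$ curves never increases along the way. It is therefore bounded at all times by its initial value, which is a sum of $k$ gaps at the origin. In Section \ref{Section2.2} we move a single box to show that each gap has mean at most $2/(1-c)$, which is $2/\varpi$ after scaling. Thus all the ensembles with large $\varpi$ are close to one and the same sequence $X^{N,0}$. Section \ref{Section3} deduces Theorems \ref{Thm.Main} and \ref{Thm.Rate}. Section \ref{Section4} proves Theorem \ref{Thm.Properties} and is not needed for them.

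The algebraic tools are classical. The reading of the boundary factor as an extra step is built into \cite{BR05}; see also \cite[Section 3]{BBCS}. That the even rows of $\lambda^0$ have a law independent of $c$ goes back to \cite{BR01a}; see also \cite{FR}. The exchange is the Bender--Knuth involution \cite{BK} in the piecewise linear form of \cite{KB}, and a sweep of such involutions is a form of jeu de taquin. The closest earlier argument is due to Huang and Yang \cite[Section 2]{HY}. They couple the single-time marginals of $\mathbb{P}_{N,c}$ and $\mathbb{P}_{N,0}$ so that they interlace, and obtain one-point stochastic inequalities between $\hsa$ and the already constructed $\hsai$, with a shift of the index. Interlacing alone does not make two ensembles close. What we add is a coupling of whole trajectories together with a bound on their distance.

\section{Coupling Pfaffian Schur processes}\label{Section2}

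In this section $N$ is fixed. We prove the following statement, which is immediate from Lemmas \ref{Lem.Sweep} and \ref{Lem.Gap} below.

\begin{proposition}\label{Prop.Coupling}
For $c\in[0,1]$ one can couple $(\lambda^j)\sim\mathbb{P}_{N,c}$ and $(\mu^j)\sim\mathbb{P}_{N,0}$ so that $\mu^0=(\lambda^0_2,\lambda^0_2,\lambda^0_4,\lambda^0_4,\dots)$ and $\mu^j\preceq\lambda^j$ for all $j\ge0$. If $c<1$, this coupling satisfies
\begin{equation}\label{Eq.DiscreteRate}
\E\left[\sup_{j\ge0}\sum_{i=1}^{2k}|\lambda^j_i-\mu^j_i|\right]\le\frac{2k}{1-c}\qquad\text{for all }k\ge1.
\end{equation}
\end{proposition}

\subsection{Removing the boundary parameter}\label{Section2.1}

For partitions $\mu,\nu$ let $I(\mu,\nu)=\{\kappa:\mu\preceq\kappa\preceq\nu\}$.

\begin{lemma}\label{Lem.BK}
There is an involution $\kappa\mapsto\kappa^*$ of $I(\mu,\nu)$ such that for all $k\ge1$
\begin{equation}\label{Eq.BK}
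\sum_{i=1}^k(\nu_i-\kappa^*_i)=\sum_{i=1}^k(\kappa_i-\mu_i)-\max(\nu_{k+1}-\mu_k,0).
\end{equation}
\end{lemma}

\begin{proof}
An integer sequence $\kappa$ lies in $I(\mu,\nu)$ exactly when $a_i\le\kappa_i\le b_i$ for all $i\ge1$, where
\[
a_i=\max(\mu_i,\nu_{i+1}),\qquad b_1=\nu_1,\qquad b_{i+1}=\min(\mu_i,\nu_{i+1}).
\]
Reflect each coordinate in its interval: $\kappa_i^*=a_i+b_i-\kappa_i$. Since $a_i+b_{i+1}=\mu_i+\nu_{i+1}$, we have
\[
\sum_{i=1}^k(\kappa_i+\kappa_i^*)=\nu_1+\sum_{i=1}^{k-1}(\mu_i+\nu_{i+1})+a_k=\sum_{i=1}^k(\mu_i+\nu_i)+(a_k-\mu_k),
\]
which is \eqref{Eq.BK}.
\end{proof}

Given $\lambda^0\preceq\lambda^1\preceq\cdots$, define recursively
\begin{equation}\label{Eq.Sweep}
\mu^0=(\lambda^0_2,\lambda^0_2,\lambda^0_4,\lambda^0_4,\dots),\qquad \mu^{j+1}=(\lambda^j)^*\ \text{ computed in } I(\mu^j,\lambda^{j+1}).
\end{equation}
This makes sense because $\mu^0\preceq\lambda^0$, and $\mu^j\preceq\lambda^j\preceq\lambda^{j+1}$ implies $\mu^j\preceq\mu^{j+1}\preceq\lambda^{j+1}$.

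\begin{lemma}\label{Lem.Sweep}
For all $j\ge0$ and $k\ge1$ we have
\begin{equation}\label{Eq.Contraction}
\sum_{i=1}^{2k}|\lambda^j_i-\mu^j_i|\le\sum_{r=1}^k(\lambda^0_{2r-1}-\lambda^0_{2r}).
\end{equation}
If $(\lambda^j)$ has law $\mathbb{P}_{N,c}$, then $(\mu^j)$ has law $\mathbb{P}_{N,0}$.
\end{lemma}

\begin{proof}
The terms of $D_k(j)=\sum_{i\le k}(\lambda^j_i-\mu^j_i)$ are non-negative, and \eqref{Eq.BK} gives $D_k(j+1)\le D_k(j)$. The right side of \eqref{Eq.Contraction} is $D_{2k}(0)$, so \eqref{Eq.Contraction} follows. The last term of \eqref{Eq.BK} vanishes for large $k$, and hence
\begin{equation}\label{Eq.Conserved}
|\lambda^j|-|\mu^j|=|\lambda^0|-|\mu^0|=\alt(\lambda^0)\qquad\text{for all }j\ge0.
\end{equation}

Fix $M$, and let $\Omega$ be the set of interlacing chains of $M+2$ partitions whose first member $\mu$ has $\alt(\mu)=0$. The relation $\mu\preceq\lambda^0$ forces $\mu_{2r-1}\ge\lambda^0_{2r}\ge\mu_{2r}$, so $\mu^0$ is the only $\mu\preceq\lambda^0$ with $\alt(\mu)=0$. Prepending $\mu^0$ is therefore a bijection from the chains $\lambda^0\preceq\cdots\preceq\lambda^M$ onto $\Omega$. Each of the $M$ steps
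\[
(\mu^0,\lambda^0,\lambda^1,\dots,\lambda^M)\mapsto(\mu^0,\mu^1,\lambda^1,\dots,\lambda^M)\mapsto\cdots\mapsto(\mu^0,\dots,\mu^M,\lambda^M)
\]
is an involution of $\Omega$. So every element of $\Omega$ arises as $(\mu^0,\dots,\mu^M,\lambda^M)$ from exactly one chain. By \eqref{Eq.Conserved}, the weight \eqref{Eq.Weight} of that chain equals
\[
q^{|\mu^M|-|\mu^0|}\,c^{|\lambda^M|-|\mu^M|}\,\sch(\lambda^M).
\]
Now sum over $\lambda^M$ using \eqref{Eq.Pieri}. The probability of $\mu^0\preceq\cdots\preceq\mu^M$ is then proportional to $\mathbf{1}\{\alt(\mu^0)=0\}\,q^{|\mu^M|-|\mu^0|}\,\sch(\mu^M)$, which is \eqref{Eq.Weight} with $c=0$.
\end{proof}

\subsection{The gaps at the origin}\label{Section2.2}

It remains to bound the right side of \eqref{Eq.Contraction}.

\begin{lemma}\label{Lem.Gap}
Let $c\in[0,1)$ and $r\ge1$. Under $\mathbb{P}_{N,c}$ we have $\E[\lambda^0_{2r-1}-\lambda^0_{2r}]\le2/(1-c)$.
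\end{lemma}

\begin{proof}
The law $p$ of $\lambda^0$ is proportional to $c^{\alt(\lambda)}\sch(\lambda)$, on partitions with at most $N$ parts. We may assume that $2r-1\le N$, since otherwise the gap is zero. Put
\[
h(\lambda)=\ell_{2r-1}-\ell_{2r}=\lambda_{2r-1}-\lambda_{2r}+1.
\]
By \eqref{Eq.Weyl}, $h$ has finite mean under $p$.

Suppose first that $2r\le N$. If $h(\lambda)\ge3$, move one box from row $2r-1$ to row $2r$, and call the resulting partition $\tilde\lambda$. This lowers both $h$ and $\alt$ by $2$, and preserves $|\lambda|$ and $\bar\ell=(\ell_{2r-1}+\ell_{2r})/2$. For every other index $m$, the product
\[
(\ell_m-\ell_{2r-1})(\ell_m-\ell_{2r})=(\ell_m-\bar\ell)^2-h^2/4
\]
increases. So $\sch/h$ does not decrease, by \eqref{Eq.Weyl}, and we get
\begin{equation}\label{Eq.OneBox}
(h(\lambda)-2)\,p(\lambda)\le c^2\,(h(\tilde\lambda)+2)\,p(\tilde\lambda).
\end{equation}
If $2r-1=N$, we instead form $\tilde\lambda$ by deleting two boxes from row $N$. Again $h$ and $\alt$ drop by $2$, and no factor in \eqref{Eq.Weyl} decreases, so \eqref{Eq.OneBox} still holds.

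The map $\lambda\mapsto\tilde\lambda$ is injective. Summing \eqref{Eq.OneBox} over $\{h\ge3\}$ gives $\E[h]-2\le c^2(\E[h]+2)$. Therefore $\E[h]\le2(1+c^2)/(1-c^2)\le2/(1-c)$.
\end{proof}

\section{Convergence of the line ensembles}\label{Section3}

We now pass to the scaling limit in Proposition \ref{Prop.Coupling}. The topology of $\mathcal{X}$ is induced by the complete separable metric
\[
d(X,Y)=\sum_{k\ge1}2^{-k}\min\Big(1,\ \max_{i\le2k}\,\max_{t\le k}|X_i(t)-Y_i(t)|\Big).
\]
Let $\dP(X,Y)$ denote the Prokhorov distance between the laws of two line ensembles. This metric on laws is complete and metrizes weak convergence \cite[Theorem 6.8]{Bil}.

\begin{proof}[Proof of Theorem \ref{Thm.Main}]
Let $c\in[0,1)$ and $\varepsilon=[\sigma N^{1/3}(1-c)]^{-1}$. The centering and scaling in \eqref{Eq.Scaling} do not depend on $c$. In the coupling of Proposition \ref{Prop.Coupling} we thus have
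\begin{equation}\label{Eq.ScaledRate}
\E\left[\sup_{t\ge0}\sum_{i=1}^{2k}|X_i^{N,c}(t)-X_i^{N,0}(t)|\right]\le2k\varepsilon.
\end{equation}
Hence $\E[d(X^{N,c},X^{N,0})]\le4\varepsilon$, and Markov's inequality gives
\begin{equation}\label{Eq.Prokhorov}
\dP(X^{N,c},X^{N,0})\le2\sqrt{\varepsilon}.
\end{equation}
For $\varpi>0$ and $c=c_N(\varpi)$ we have $\varepsilon=1/\varpi$. By Proposition \ref{Prop.DY},
\begin{equation}\label{Eq.Cauchy}
\limsup_{N\to\infty}\dP(X^{N,0},\hsa)\le2\varpi^{-1/2}.
\end{equation}
It follows that $\limsup_{N,N'\to\infty}\dP(X^{N,0},X^{N',0})\le4\varpi^{-1/2}$ for every $\varpi>0$. So the laws of $X^{N,0}$ form a Cauchy sequence, and converge to the law of a line ensemble $\hsai$. It is ordered, because the ordered elements of $\mathcal{X}$ form a closed set. Finally, \eqref{Eq.Cauchy} now says that $\dP(\hsai,\hsa)\le2\varpi^{-1/2}$, which tends to zero as $\varpi\to\infty$.
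\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Rate}]
The coupled pairs $(X^{N,c_N(\varpi)},X^{N,0})$ are tight, since both marginals converge. Any subsequential limit is a coupling of $\hsa$ and $\hsai$. The relations \eqref{Eq.LimitInterlace} define a closed subset of $\mathcal{X}^2$ and hold before the limit, so they persist. The supremum in \eqref{Eq.Rate} is a non-negative lower semicontinuous function on $\mathcal{X}^2$, so \eqref{Eq.Rate} follows from \eqref{Eq.ScaledRate}. This proves (a). Part (b) follows from \eqref{Eq.Prokhorov} and $X^{N,0}\Rightarrow\hsai$.
\end{proof}

\section{Properties of the limit}\label{Section4}

This section contains the proof of Theorem \ref{Thm.Properties}. Here we do use the kernel and the Gibbs properties of $\hsa$ from \cite[Theorem 1.4 and Lemma 2.9]{DY}, which are recalled below. The contour manipulations for (a) and (c) follow \cite[Section 2]{DSY}, and the use of sums and differences of curves in (b) comes from \cite{DS,DSY}. For (d), the identity \eqref{Eq.LimitInterlace} replaces the factorial moment analysis of \cite[Section 6]{DSY}.

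\subsection{Pfaffian structure}\label{Section4.1}

Let $\mathsf{S}$ be finite, and equip $\mathsf{S}\times\mathbb{R}$ with counting measure times Lebesgue measure. A point process on this space is {\em Pfaffian} with $2\times2$ kernel $K$, where $K(p,p')=-K(p',p)^T$, if its correlation functions are $\mathrm{Pf}[K(p_i,p_j)]_{i,j=1}^k$. These do not change when $K_{11}$ is divided and $K_{22}$ is multiplied by the same constant. Such a process is simple. If $K$ is locally bounded, Hadamard's inequality shows that the numbers of points in bounded sets have exponential moments, so their joint law is determined by their moments.

\begin{lemma}\label{Lem.PP}
Let $Y^n=(Y^n_i(s):i\ge1,s\in\mathsf{S})$ be real random arrays, non-increasing in $i$, that converge to a real array $Y$ in finite-dimensional distributions. Suppose that the points $(s,Y^n_i(s))$ form Pfaffian point processes whose kernels are locally bounded, uniformly in $n$, and converge pointwise to $K$. Then the points $(s,Y_i(s))$ form a Pfaffian point process with kernel $K$.
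\end{lemma}

\begin{proof}
By Skorohod's theorem we may assume almost sure convergence of all coordinates. Let $\phi$ be continuous with compact support in $(\mathsf{S}\times\mathbb{R})^k$. Let $\Sigma_n$ be the sum of $\phi$ over the $k$-tuples of points of $Y^n$ with distinct labels $(i,s)$, and define $\Sigma$ from $Y$ in the same way. Fatou's lemma with $k=1$ and $\phi\ge0$ shows that $Y$ is locally finite, so $Y_i(s)\to-\infty$ as $i\to\infty$. By monotonicity in $i$, a finite random set of labels accounts for $\Sigma_n$ for all large $n$. Hence $\Sigma_n\to\Sigma$ almost surely. The kernel bound gives $\sup_n\E[\Sigma_n^2]<\infty$, and so $\E[\Sigma]=\lim_n\E[\Sigma_n]=\int\phi\cdot\mathrm{Pf}[K(p_i,p_j)]$.
\end{proof}

We write $\int_a$ for $(2\pi\mathsf{i})^{-1}$ times the integral over $\{a+re^{\pm\mathsf{i}\pi/3}:r\ge0\}$, oriented upwards. For $s,t>0$ and $x,y\in\mathbb{R}$ put
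\begin{gather*}
H=e^{z^3/3+w^3/3-xz-yw},\qquad F(u)=e^{(u+s)^3/3-x(u+s)},\qquad G(v)=e^{(v+t)^3/3-y(v+t)},\\
R=-\frac{\mathbf{1}\{s<t\}}{\sqrt{4\pi(t-s)}}\exp\left(\frac{(t-s)^3}{12}-\frac{(t-s)(x+y)}{2}-\frac{(x-y)^2}{4(t-s)}\right).
\end{gather*}
Note that
\begin{equation}\label{Eq.Gaussian}
F(-v)G(v)=F(0)G(0)\,e^{(s+t)v^2-\delta v},\qquad\text{where }\delta=y-t^2-x+s^2.
\end{equation}
By \cite[Theorem 1.4]{DY}, the values of $\hsa$ at finitely many positive times form a Pfaffian point process. Let $\varpi\ge0$ and $a_i=\varpi+3i$. After we reflect the contours of angle $2\pi/3$ in \cite[Definition 1.2]{DY}, its kernel $K^\varpi(s,x;t,y)$ reads
\begin{equation}\label{Eq.KVarpi}
\begin{split}
K^\varpi_{11}&=\int_{a_1-s}dz\int_{a_3-t}dw\,\frac{(z+s-w-t)(\varpi+z+s)(\varpi+w+t)}{(z+s+w+t)(z+s)(w+t)}\,H,\\
K^\varpi_{12}&=R+\int_{a_3-s}dz\int_{t-a_1}dw\,\frac{(z+s-w+t)(\varpi+z+s)}{2(z+s)(z+s+w-t)(\varpi-w+t)}\,H,\\
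K^\varpi_{22}&=\int_{a_2}du\int_{a_2}dv\,\frac{(u-v)F(u)G(v)}{4(u+v)(u-\varpi)(v-\varpi)}-\int_{-a_1}du\,\frac{F(u)G(\varpi)}{4(u+\varpi)}\\
&\qquad+\int_{a_2}dv\,\frac{F(\varpi)G(v)}{4(v+\varpi)}+\int_{a_2}dv\,\frac{vF(-v)G(v)}{2(\varpi^2-v^2)}.
\end{split}
\end{equation}
The last formula is for $\delta<0$, and the remaining values are fixed by antisymmetry. The kernel $K^\infty$ is given by
\begin{equation}\label{Eq.KInf}
\begin{split}
K^\infty_{11}&=\int_{1+s}dz\int_{1+t}dw\,\frac{(z+s-w-t)\,H}{4(z+s+w+t)(z+s)(w+t)},\\
K^\infty_{12}&=R+\int_{1+s}dz\int_{1+t}dw\,\frac{(z+s-w+t)\,H}{2(z+s)(z+s+w-t)},\\
K^\infty_{22}&=\int_1du\int_1dv\,\frac{u-v}{u+v}F(u)G(v)+\int_1dv\,2vF(-v)G(v).
\end{split}
\end{equation}
By \eqref{Eq.Gaussian}, the last integral equals $F(0)G(0)\,\delta\,e^{-\delta^2/(4(s+t))}/(2\sqrt{\pi}(s+t)^{3/2})$. So $K^\infty$ is the kernel in \cite[Theorem 1.16]{DSY}.

\begin{proof}[Proof of Theorem \ref{Thm.Properties}(a)]
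Let $\varpi\ge2$. In $K^\varpi_{11}$ and $K^\varpi_{12}$, move the vertex of the $w$-contour to $1+t$, and then that of the $z$-contour to $1+s$. No pole is crossed.

In the first term of $K^\varpi_{22}$, move the vertex of the $u$-contour to $1$. The residue at $u=\varpi$ cancels the third term. Next do the same for $v$. The residue at $v=\varpi$ and the second term add up to $F(-\varpi)G(\varpi)/4$. This cancels the residue that arises when the vertex in the fourth term is moved to $1$. We are left with
\[
K^\varpi_{22}=\int_1du\int_1dv\,\frac{(u-v)F(u)G(v)}{4(u+v)(u-\varpi)(v-\varpi)}+\int_1dv\,\frac{vF(-v)G(v)}{2(\varpi^2-v^2)}.
\]
Both terms change sign when $F$ and $G$ are exchanged; for the second, use \eqref{Eq.Gaussian} to deform the contour to $\mathsf{i}\mathbb{R}$. So we may use this formula for all $\delta$.

On the contour with vertex $1$ we have $|v\pm\varpi|\ge\varpi/3$. By dominated convergence, $K^\varpi_{11}/(4\varpi^2)$, $K^\varpi_{12}$ and $4\varpi^2K^\varpi_{22}$ tend to the entries of \eqref{Eq.KInf}, locally uniformly in $x,y$. Now apply Theorem \ref{Thm.Main} and Lemma \ref{Lem.PP}.
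\end{proof}

\subsection{Gibbs properties}\label{Section4.2}

Put $\mathcal{L}^\varpi_i(t)=2^{-1/2}(\hsa_i(t)-t^2)$ for $\varpi\in[0,\infty]$. Fix $b>0$ and $\vec y=(y_1>\cdots>y_{2k})$. For curves $B_1,\dots,B_{2k}$ on $[0,b]$ with $B_i(b)=y_i$, and a continuous floor $B_{2k+1}=g$ with $g(b)<y_{2k}$, set
\[
U_i=\frac{B_{2i-1}+B_{2i}}{\sqrt2},\qquad V_i=\frac{B_{2i-1}-B_{2i}}{\sqrt2},\qquad m_g=\min_{i\le k}\min_{t\in[0,b]}\big(B_{2i}(t)-B_{2i+1}(t)\big).
\]
Let $\Q^\varpi_{\vec y}$ be the following law. All the $U_i$ and $V_i$ are independent, and the $U_i$ are Brownian motions run backwards from time $b$. For $\varpi<\infty$, the $V_i$ are backward Brownian motions with drift $-2\varpi$, conditioned to stay positive. For $\varpi=\infty$, they are three-dimensional Bessel bridges with $V_i(0)=0$. Consider the statement:
\begin{enumerate}
\item[(G$_\varpi$)] For all $k$ and $b$, the law of the top $2k$ curves of $\mathcal{L}^\varpi$ on $[0,b]$, given the values of $\mathcal{L}^\varpi$ outside $\{1,\dots,2k\}\times[0,b)$, is $\Q^\varpi_{\vec y}(\,\cdot\mid m_g>0)$ with $y_i=\mathcal{L}^\varpi_i(b)$ and $g=\mathcal{L}^\varpi_{2k+1}$.
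\end{enumerate}
For finite $\varpi$ this is the half-space Brownian Gibbs property of \cite[Theorem 1.4]{DY}, with drifts $(-1)^i\sqrt2\varpi$, written for $2k$ curves in the coordinates $U_i,V_i$. Statement (G$_\infty$), together with non-intersection on $(0,\infty)$, is the {\em pinned half-space Brownian Gibbs property} \cite[Definition 4.10]{DSY}. (The conditioning event there differs from ours by a subset of $\{m_g=0\}$, which we show is null.)

The ordinary {\em Brownian Gibbs property} \cite{CH} says that finitely many consecutive curves on an interval $[a,b]$, given everything else, are independent Brownian bridges conditioned to avoid each other and their neighbors. It holds for finite $\varpi$ by \cite[Lemma 2.9]{DY}.

\begin{proof}[Proof of Theorem \ref{Thm.Properties}(b)]
There are three steps.

\smallskip
\noindent{\bf Step 1.} We show that $\Q^{\varpi_n}_{\vec y^{\,n}}\Rightarrow\Q^\infty_{\vec y}$ if $\varpi_n\to\infty$ and $\vec y^{\,n}\to\vec y$. It suffices to treat one process $V=V_i$, with $V(b)=z>0$. Its density with respect to backward Brownian motion is proportional to $\mathbf{1}\{V>0\}e^{-2\varpi V(0)}$. The norm of a three-dimensional backward Brownian motion $W$ from $ze_1$ has density $\mathbf{1}\{V>0\}V(0)/z$. So $V$ is distributed as $|W|$ after a reweighting that involves only $W(0)$. That is,
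\[
V(t)=\big|Z(t)+(t/b)ze_1+(1-t/b)\xi\big|,
\]
where $Z$ is a three-dimensional Brownian bridge from $0$ to $0$, and $\xi\in\mathbb{R}^3$ is independent with density proportional to $|\xi|^{-1}e^{-2\varpi|\xi|-|\xi-ze_1|^2/(2b)}$. As $\varpi\to\infty$ with $z$ bounded, $\xi\to0$ in probability. The same formula with $\xi=0$ gives the Bessel bridge.

\smallskip
\noindent{\bf Step 2.} We show that $\Q^\infty_{\vec y}(m_g>0)>0$ and $\Q^\infty_{\vec y}(m_g=0)=0$. Given the $V_i$, the condition $m_g>0$ defines a non-empty open set of paths $(U_1,\dots,U_k)$ with the prescribed values at $b$. Such a set has positive Wiener measure.

For the second claim, condition on all the processes except one $U=U_i$. It suffices to show that $\min(U-\psi)\ne0$ almost surely whenever $\psi$ is continuous and $\psi(b)<U(b)$. The events
\[
\Big\{\min_{t\in[0,b]}\big(U(t)+\theta(b-t)-\psi(t)\big)=0\Big\},\qquad\theta\in\mathbb{R},
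\]
are disjoint, so one of them is null. By the Cameron--Martin theorem they all are.

\smallskip
\noindent{\bf Step 3.} Take $\varpi_n\to\infty$. By Theorem \ref{Thm.Main} and Skorohod's theorem, we may assume that $\mathcal{L}^{\varpi_n}\to\mathcal{L}^\infty$ almost surely. The boundary data $\vec y^{\,n},g^n$ then converge to $\vec y,g$. By part (a), the values $\mathcal{L}^\infty_i(b)$ are almost surely distinct. Since $|m_{g^n}-m_g|\le\sup|g^n-g|$, Steps 1 and 2 give
\[
\Q^{\varpi_n}_{\vec y^{\,n}}(\,\cdot\mid m_{g^n}>0)\Rightarrow\Q^\infty_{\vec y}(\,\cdot\mid m_g>0)\qquad\text{almost surely}.
\]
Test (G$_{\varpi_n}$) against a bounded continuous function of the resampled curves times a bounded continuous function of finitely many outside values. Bounded convergence and the monotone class theorem give (G$_\infty$). Bessel bridges are positive on $(0,b]$, so (G$_\infty$) implies non-intersection on $(0,\infty)$.

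Finally, let $[a,b]\subset(0,\infty)$. Brownian bridges depend continuously on their endpoints, and we now know that the limiting boundary data on $[a,b]$ are strictly ordered. Step 2 applies to the smallest gap among the bridges and their neighbors, with the shift $\theta(t-a)(b-t)$. The same passage to the limit then gives the Brownian Gibbs property.
\end{proof}

\subsection{The large-time limit}\label{Section4.3}

Recall that the Airy line ensemble is determinantal, with kernel $K^{\mathrm{Airy}}=R+\int_a dz\int_{a'}dw\,H/(z+s+w-t)$ for any $a,a'$ with $a+s+a'-t>0$.

\begin{proof}[Proof of Theorem \ref{Thm.Properties}(c)]
For $s,t>2$, straighten the contours of $K_{22}^\infty$ to vertical lines. Shift $u$ to $\operatorname{Re}u=1-s$, and then $v$ to $\operatorname{Re}v=1-t$. These moves are allowed because $e^{z^3/3}$ has Gaussian decay along vertical lines in $\operatorname{Re}z\ge1$. The residue at $u=-v$ cancels the single integral, and so
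\[
K^\infty_{22}=\frac{1}{(2\pi\mathsf{i})^2}\iint_{\operatorname{Re}z=\operatorname{Re}w=1}\frac{z-s-w+t}{z+w-s-t}\,H\,dz\,dw.
\]
Now replace $s,t$ by $s+T,t+T$. In $K^\infty_{11}$ and $K^\infty_{12}$ the vertices can be held at $a,a'$ for large $T$. As $T\to\infty$, dominated convergence gives $K^\infty_{11}\to0$, $K^\infty_{22}\to0$ and $K^\infty_{12}\to K^{\mathrm{Airy}}$, locally uniformly in $x,y$. Hence the correlation functions converge locally uniformly to those of the Airy line ensemble. By the method of moments, the numbers of points in bounded intervals at finitely many times converge jointly in law.

Placing both vertices at $1$ shows that $K^\infty_{12}(t,x;t,x)\le Ce^{-2x}$ for $x\ge0$, with $C$ independent of $t>0$. So the convergence extends to half-lines $(x,\infty)$. The $i$-th curve exceeds $x$ exactly when $(x,\infty)$ contains at least $i$ points, and we obtain finite-dimensional convergence of the curves.

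The curves $2^{-1/2}(\hsai_i(T+t)-t^2)$ differ from $\mathcal{L}^\infty_i(T+t)$ by a common affine function. By (b), they have the Brownian Gibbs property on $(-T,\infty)$. For such ensembles, finite-dimensional convergence to a non-intersecting limit implies weak convergence in the locally uniform topology \cite[Proposition 3.6]{CH}.
\end{proof}

\subsection{The law at the origin}\label{Section4.4}

Let $x^{\beta,n}_1>\cdots>x^{\beta,n}_n$ have density proportional to $\prod_{i<j}|x_i-x_j|^\beta\prod_ie^{-\beta x_i^2/4}$. We use three classical facts.
\begin{enumerate}
\item[(i)] The variables $n^{1/6}(x_i^{\beta,n}-2\sqrt n)$, $i\ge1$, converge in finite-dimensional distributions to $-\Lambda^\beta_{i-1}$, where $\Lambda^\beta_0<\Lambda^\beta_1<\cdots$ is the stochastic Airy spectrum \cite[Theorem 1.1]{RRV}.
\item[(ii)] The vectors $(x^{1,2n+1}_{2i})_{i\le n}$ and $(\sqrt2\,x_i^{4,n})_{i\le n}$ have the same law; see \cite{FR} or \cite[Section 2.5]{AGZ}.
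\item[(iii)] The limit points in (i) for $\beta=1$ form a Pfaffian point process with kernel
\begin{equation}\label{Eq.GOE}
K_{11}=2\partial_yS(x,y),\qquad K_{12}=S(x,y),\qquad K_{22}=\frac12\int_y^xS(r,y)\,dr-\frac14\sgn(x-y).
\end{equation}
Here $S(x,y)=K_{\Ai}(x,y)+\frac12\Ai(x)(1-J(y))$, where $K_{\Ai}$ is the Airy kernel and $J(y)=\int_y^\infty\Ai(r)\,dr$. See \cite[Section 3.9]{AGZ}, \cite[Section 2.2]{Fer} and \cite{TW}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Thm.Properties}(d)]
By (i) and (ii), $(\Lambda^1_{2i-1})_{i\ge1}$ has the law of $(2^{2/3}\Lambda^4_{i-1})_{i\ge1}$. In view of \eqref{Eq.LimitInterlace} with $\varpi=0$, it suffices to show that $(\hsaz_i(0))_{i\ge1}$ has the law of $(-\Lambda^1_{i-1})_{i\ge1}$. By (iii), Lemma \ref{Lem.PP} and the continuity of the curves, we only need $K^0(t,x;t,y)$ to converge to \eqref{Eq.GOE}, locally boundedly, as $t\downarrow0$.

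We use $K_{\Ai}=\int_1dz\int_1dw\,H/(z+w)$ and the fact that $\int_adw\,e^{w^3/3-yw}/w$ equals $J(y)$ for $a>0$ and $J(y)-1$ for $a<0$. From \eqref{Eq.KVarpi}, locally uniformly in $x,y$,
\[
K^0_{12}\to\int_9dz\int_{-3}dw\left(\frac1{z+w}-\frac1{2w}\right)H=S,\qquad K^0_{11}\to\int_3dz\int_9dw\,\frac{z-w}{z+w}\,H=2\partial_yS.
\]
For $K^0_{22}$ take $x>y$. The sum of its first three terms converges locally uniformly to $\frac14+P(x,y)$, where
\[
P(x,y)=\int_6dz\int_6dw\,\frac{(z-w)H}{4zw(z+w)}+\frac{J(y)-J(x)}{4}.
\]
The function $P$ is antisymmetric and satisfies $\partial_xP=S/2$, so $P(x,y)=\frac12\int_y^xS(r,y)\,dr$. By \eqref{Eq.Gaussian}, the fourth term equals $-\frac12F(0)G(0)\,\Phi\big((x-y)/(2\sqrt t)\big)$, where $\Phi$ is the standard normal distribution function. It is locally bounded and tends to $-\frac12$. This gives \eqref{Eq.GOE} for $x>y$, and antisymmetry gives it for $x\le y$.
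\end{proof}

\end{document}
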